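\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CP}{\mathcal P}
\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\CD}{\mathcal D}
\newcommand{\CA}{\mathcal A}
\newcommand{\FA}{\mathfrak A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\hs}{\widehat s}
\newcommand{\hm}{\widehat m}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Optimal regularity for the generalized Curie-Weiss model]{The optimal regularity of the potential in the generalized Curie-Weiss model}
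\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leplaideur and Watbled proved that, for a H\"older potential on $\{-1,+1\}^{\N}$ and at every temperature, finitely many invariant measures maximize the quadratic free energy and the Gibbs measures of the generalized Curie-Weiss model converge. We determine how much regularity this theorem needs. For a regular gauge $\omega$, it holds for all potentials with variations $O(e^{-\omega(k)})$ if and only if $\sum_k\sqrt{\omega(k)}\,k^{-3/2}=\infty$. Thus it holds for variations $\exp(-k/\log^{a}k)$ exactly when $a\le2$. Past this threshold, the set of maximizing measures can be homeomorphic to any nonempty compact subset of the line, and the Gibbs measures can fail to converge even when there are only two maximizing measures. We also show that summable variations suffice at almost every temperature.
\end{abstract}

\maketitle

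\section{Introduction}

\subsection{Background, motivations and results}

Up to normalization, the Curie-Weiss Hamiltonian is the square of a Birkhoff sum of the function $x\mapsto x_0$ on $\{-1,+1\}^{\N}$. Leplaideur and Watbled \cite{LW1} replaced this function by an arbitrary H\"older potential $\psi$. Their main result \cite[Theorem 2]{LW1} has two conclusions, valid at every temperature. First, the quadratic free energy is maximized by finitely many invariant measures, all of them equilibrium states for multiples of $\psi$. Second, the finite volume Gibbs measures converge to an explicit mixture of the corresponding conformal measures.

Later work has mostly enlarged the class of energies. Vector-valued Lipschitz potentials and compact spin spaces are treated in \cite{LW2}. Buzzi, Kloeckner and Leplaideur \cite{BKL} allow general nonlinear energies. They prove finiteness for a single potential when the pressure and the nonlinearity are real-analytic, and they obtain arbitrary compact families of equilibrium measures by varying a $C^\infty$ nonlinearity. Bru, de Siqueira Pedra and Lopes \cite{BPL1,BPL2} describe nonlinear equilibrium measures by Bogoliubov's linearization, and \cite{BPL1} allows a H\"older equilibrium state as reference measure.

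Here we keep the quadratic energy and weaken the hypothesis on $\psi$. The proofs of both conclusions in \cite{LW1} depend on the analyticity of $s\mapsto\CP(s\psi)$, which comes from the spectral gap of the transfer operator. Outside the H\"older class, analyticity is known for particular kinds of interactions \cite{Dob}, and many-body terms can destroy it \cite{DM}. For potentials that are merely continuous, the pressure function is almost arbitrary \cite{KQ,HLT}. As far as we know, it was not known where the theorem stops being true between these two extremes.

We find the exact threshold, and it is neither H\"older continuity nor summability of the variations. Theorem \ref{th-main} extends the result of \cite{LW1} to potentials with variations $O(e^{-\omega(k)})$, provided that $\sum\sqrt{\omega(k)}\,k^{-3/2}$ diverges. Theorem \ref{th-sharp} shows that both conclusions fail whenever this series converges. Theorem \ref{th-ae} shows that, for summable variations, such failures occupy a null set of temperatures.

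\subsection{Settings and precise statements}

\subsubsection{Potentials and transfer operators}
Let $\Sigma=\{-1,+1\}^{\N}$, let $\sigma$ be the shift and let $\PP$ be the uniform Bernoulli measure. For a function $f$ on $\Sigma$, write $S_nf=\sum_{i<n}f\circ\sigma^i$ and
\[
\var_kf=\sup\{|f(x)-f(y)|:\ x_i=y_i\text{ for all }i<k\},\qquad k\ge0 .
\]
The pressure of a continuous potential $\phi$ is $\CP(\phi)=\max_\mu\{h_\mu+\int\phi\,d\mu\}$, where $\mu$ runs over the invariant probabilities and $h_\mu$ is the entropy. The transfer operator is $\CL_\phi f(x)=\sum_{\sigma y=x}e^{\phi(y)}f(y)$.

We use the Ruelle theorem in the form proved by Walters \cite{Wal}. If $\sum_k\var_k\phi<\infty$, there are a continuous function $H>0$ and a probability $\nu$, the \emph{conformal measure}, such that $\CL_\phi H=e^{\CP(\phi)}H$, $\CL_\phi^*\nu=e^{\CP(\phi)}\nu$, $\nu(H)=1$, and
\[
e^{-n\CP(\phi)}\CL_\phi^nf\longrightarrow\nu(f)H\quad\text{uniformly, for every continuous }f .
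\]
The measure $\wt\mu=H\nu$ is ergodic and is the only equilibrium state of $\phi$. When $\phi=s\psi$ we write $\CL_s,H_s,\nu_s,\wt\mu_s$.

A \emph{gauge} is a nondecreasing function $\omega:[1,\infty)\to(0,\infty)$ such that $\omega(x)/x$ is nonincreasing and $\omega(x)\ge x^\alpha$ for some $\alpha>0$ and all large $x$. We set
\[
\CV_\omega=\{\psi:\Sigma\to\R:\ \var_k\psi=O(e^{-\omega(k)})\}.
\]
H\"older potentials correspond to linear gauges. Every element of $\CV_\omega$ has summable variations.

\subsubsection{The generalized Curie-Weiss model}
For $\beta>0$, the Gibbs measures of \cite{LW1} are the probabilities
\[
d\mu_{n,\beta}=\frac{e^{\frac{\beta}{2n}(S_n\psi)^2}\,d\PP}{\int e^{\frac{\beta}{2n}(S_n\psi)^2}\,d\PP}.
\]
A \emph{quadratic equilibrium state} is an invariant probability that maximizes the quadratic free energy $h_\mu+\frac\beta2(\int\psi\,d\mu)^2$. We put
\[
\Phi_\beta(s)=\CP(s\psi)-\frac{s^2}{2\beta}.
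\]
The auxiliary function $\varphi_{\rm OS}(t)$ of \cite{LW1} is $\Phi_\beta(\beta t)$.

\begin{theorem}\label{th-main}\emph{\textbf{Weak convergence beyond the H\"older class}}

Let $\omega$ be a gauge such that
\begin{equation}\label{eq-crit}
\sum_{k\ge1}\frac{\sqrt{\omega(k)}}{k^{3/2}}=\infty .
\end{equation}
Let $\psi\in\CV_\omega$ and $\beta>0$.
\begin{enumerate}
\item The function $\Phi_\beta$ is $C^\infty$ and has finitely many maximum points $s_1,\dots,s_J$. For each $j$ there is a least integer $k_j\ge2$ with $\Phi_\beta^{(k_j)}(s_j)\ne0$.
\item The quadratic equilibrium states are exactly $\wt\mu_{s_1},\dots,\wt\mu_{s_J}$.
\item The measures $\mu_{n,\beta}$ converge weakly to the convex combination $\sum_jc_j\nu_{s_j}$, where, with $k_*=\max_jk_j$, the weights $c_j$ are proportional to
\[
\begin{cases}|\Phi_\beta^{(k_*)}(s_j)|^{-1/k_*}\int H_{s_j}\,d\PP&\text{if }k_j=k_*,\\ 0&\text{if }k_j<k_*.\end{cases}
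\]
\end{enumerate}
\end{theorem}

\subsubsection{Optimality}
The counterexamples are small perturbations of the classical Curie-Weiss model at its critical temperature.

\begin{theorem}\label{th-sharp}\emph{\textbf{Failure past the threshold}}

Let $\omega$ be a gauge for which the series in \eqref{eq-crit} converges, and let $\beta=1$.
\begin{enumerate}
\item For every nonempty compact set $K\subset\R$ there is $\psi\in\CV_\omega$ whose set of quadratic equilibrium states is homeomorphic to $K$.
\item There is $\psi\in\CV_\omega$ with exactly two quadratic equilibrium states $\wt\mu_0$ and $\wt\mu_{s_*}$ for which $(\mu_{n,1})_n$ does not converge. Its accumulation points are all the convex combinations of $\nu_0$ and $\nu_{s_*}$.
\end{enumerate}
In both cases $\sup_x|\psi(x)-x_0|$ can be made arbitrarily small.
\end{theorem}

Hence each of the two conclusions of \cite[Theorem 2]{LW1} holds for all $\psi\in\CV_\omega$ and all $\beta>0$ if and only if \eqref{eq-crit} holds. For the class defined by $\var_k\psi=O(\exp(-k/\log^ak))$, $a\ge0$, the condition is $a\le2$.

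\subsubsection{Typical temperatures}

\begin{theorem}\label{th-ae}\emph{\textbf{Weak convergence at almost every temperature}}

Assume only that $\sum_k\var_k\psi<\infty$. For all but countably many $\beta>0$ there are at most two quadratic equilibrium states. For Lebesgue almost every $\beta>0$, the measures $\mu_{n,\beta}$ converge weakly to a convex combination of the associated conformal measures.
\end{theorem}

\subsection{Plan of the paper}
Section \ref{sec-main} proves Theorem \ref{th-main}. The main step is that truncating $\psi$ to $k$ coordinates gives a pressure function which is holomorphic up to distance of order $\sqrt{\omega(k)/k}$ from the real axis. This is the square root of the spectral gap that we use. Under \eqref{eq-crit} it makes the pressure quasi-analytic, which is enough for the Laplace method of \cite{LW1}.

Section \ref{sec-sharp} proves Theorem \ref{th-sharp} by building potentials whose pressure solves an explicit renewal equation. Section \ref{sec-ae} proves Theorem \ref{th-ae}. Both sections use Subsection \ref{sub-red}, but not the quasi-analyticity.

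\section{Proof of Theorem \ref{th-main}}\label{sec-main}

\subsection{Uniform estimates for the transfer operator}
Let $(a_k)_{k\ge0}$ be nonnegative and summable, put $\tau_i=\sum_{k\ge i}a_k$, and let $\phi$ satisfy $\var_k\phi\le a_k$ for all $k$. In this subsection the constants $C>0$ and $\eta\in(0,1)$ depend only on an upper bound for $\tau_0$.

Consider the Markov operator $Mf=e^{-\CP(\phi)}H^{-1}\CL_\phi(Hf)$, which preserves $\wt\mu$. Its powers are given by sums over words,
\[
M^nf(x)=\sum_{|w|=n}g_n(wx)f(wx),\qquad g_n(wx)=e^{S_n\phi(wx)-n\CP(\phi)}\frac{H(wx)}{H(x)} .
\]
Suppose that $x$ and $y$ have the same first $i$ digits. Then $|S_n\phi(wx)-S_n\phi(wy)|\le\tau_i$. It follows that $\var_i\log H\le\tau_i$, that $|\log H|\le\tau_0$, and that
\begin{equation}\label{eq-dist}
e^{-3\tau_i}\le g_n(wx)/g_n(wy)\le e^{3\tau_i}.
\end{equation}
Therefore, for complex-valued $f$,
\begin{equation}\label{eq-diff}
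|M^nf(x)-M^nf(y)|\le\sum_{|w|=n}g_n(wy)|f(wx)-f(wy)|+C\tau_i\,M^n|f|(x).
\end{equation}

\begin{lemma}\label{lem-LY}
For all $n$ and $i$,
\begin{equation}\label{eq-LY}
\var_iM^nf\le\var_{n+i}f+C\tau_i\var_0f,\qquad \var_0M^nf\le(1-\eta)\var_0f+\var_nf .
\end{equation}
If $\var_if\le\tau_i$ for all $i$, then
\begin{equation}\label{eq-decay}
\|M^nf-\wt\mu(f)\|_\infty\le C\big((1-\eta)^N+\tau_N\big),\qquad N=\lfloor\sqrt n\rfloor .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq-diff}, applied after subtracting from $f$ one of its values. By \eqref{eq-dist}, for any $x,y$ we can write $g_n(wx)=\eta g_n(wy)+(1-\eta)p_w$ with $(p_w)$ a probability vector. This gives the second inequality.

If $\var_if\le\tau_i$ for all $i$, the first inequality gives $\var_NM^lf\le C\tau_N$ for all $l$. Applying the second one $N$ times with $n=N$ gives $\var_0M^{N^2}f\le C((1-\eta)^N+\tau_N)$. Finally, $M$ does not increase $\var_0$ and preserves $\wt\mu$.
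\end{proof}

\subsection{Reduction to the auxiliary function}\label{sub-red}
In this subsection $\psi$ only has summable variations. For H\"older potentials the next two lemmas are contained in \cite{LW1}. See \cite{BKL,BPL2} for much more general forms of the first one.

\begin{lemma}\label{lem-var}
The map $\mu\mapsto\beta\int\psi\,d\mu$ is a homeomorphism from the set of quadratic equilibrium states onto the set of maximum points of $\Phi_\beta$. Its inverse is $s\mapsto\wt\mu_s$.
\end{lemma}

\begin{proof}
Let $\mu$ be invariant and $z=\int\psi\,d\mu$. For every $s$,
\[
h_\mu+\frac\beta2z^2=h_\mu+sz-\frac{s^2}{2\beta}+\frac{(s-\beta z)^2}{2\beta}.
\]
Taking $s=\beta z$, the left side is at most $\Phi_\beta(\beta z)$, with equality only for $\mu=\wt\mu_{\beta z}$. Taking $\mu=\wt\mu_s$, it is at least $\Phi_\beta(s)$, with equality only for $s=\beta z$. So the two maximal values agree and the map is a bijection with the stated inverse. It is continuous, and its domain is compact by upper semicontinuity of the entropy.
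\end{proof}

\begin{lemma}\label{lem-HS}
The maps $s\mapsto H_s$ and $s\mapsto\nu_s$ are continuous. For $T$ large, let $\varpi_n$ be the probability on $[-T,T]$ with density proportional to $e^{n\Phi_\beta(s)}\int H_s\,d\PP$. Then, for every continuous $f$,
\[
\mu_{n,\beta}(f)-\int\nu_s(f)\,d\varpi_n(s)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is locally constant. The Gaussian identity of Hubbard and Stratonovich gives
\[
\mu_{n,\beta}(f)=\frac{\int_\R e^{-ns^2/2\beta}\int\CL_s^nf\,d\PP\,ds}{\int_\R e^{-ns^2/2\beta}\int\CL_s^n\one\,d\PP\,ds}.
\]
Take $T$ such that $|s|\|\psi\|_\infty-s^2/2\beta\le-|s|$ for $|s|\ge T$. The region $|s|\ge T$ contributes $O(2^ne^{-nT})$ to both integrals. This is negligible compared with $\int_{-T}^Te^{n\Phi_\beta}ds$, because $\Phi_\beta$ is continuous and $\Phi_\beta(0)=\log2$.

For $|s|\le T$, apply \eqref{eq-decay} with $a_k=T\var_k\psi+2^{-k}$ to a fixed small multiple of $f/H_s$. We get $e^{-n\CP(s\psi)}\CL_s^nf\to\nu_s(f)H_s$ uniformly on $[-T,T]\times\Sigma$. The left side is continuous in $s$, and $H_s$ is bounded below uniformly. All the assertions follow.
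\end{proof}

The measures $\varpi_n$ concentrate near the maximum points of $\Phi_\beta$. Suppose that there are finitely many of these, and that near each of them
\begin{equation}\label{eq-taylor}
\Phi_\beta(s)=\max\Phi_\beta-(\alpha_j+o(1))(s-s_j)^{k_j},\qquad\alpha_j>0,\quad k_j\text{ even}.
\end{equation}
By the Laplace method, the integral of $e^{n(\Phi_\beta-\max\Phi_\beta)}$ near $s_j$ is equivalent to $(n\alpha_j)^{-1/k_j}\int_\R e^{-x^{k_j}}dx$. Lemma \ref{lem-HS} then gives
\begin{equation}\label{eq-limit}
\mu_{n,\beta}\longrightarrow\sum_jc_j\nu_{s_j},\qquad c_j\ \propto\ \one_{k_j=k_*}\,\alpha_j^{-1/k_*}\int H_{s_j}\,d\PP .
\end{equation}

\subsection{Quasi-analyticity of the pressure}
Let $\psi\in\CV_\omega$ and set
\[
\delta(x)=\sqrt{\omega(x)/x},\qquad\psi_k(x)=\psi(x_0\dots x_{k-1}111\dots).
\]
The function $\delta$ is nonincreasing, and \eqref{eq-crit} says that $\int_1^\infty\delta(x)\,dx/x=\infty$. Fix $T>0$. In this subsection constants depend only on $\psi$, $\omega$ and $T$.

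\begin{proposition}\label{prop-strip}
For all large $k$ and all $t\in[-T,T]$, the function $z\mapsto\CP(z\psi_{2k})-\CP(z\psi_k)$ extends holomorphically to the disc $|z-t|<c\,\delta(k)$, where it is bounded by $Ce^{-\omega(k)/4}$.
\end{proposition}

\begin{proof}
Let $M$ and $\wt\mu$ be associated with $t\psi_k$, and put $\gamma=\omega(k)/(4k)$. The variations of $\psi_k$ and of $t\psi_k$ are bounded by $a_0=C$, $a_l=Ce^{-\omega(l)}$ for $1\le l<k$, and $a_l=0$ for $l\ge k$. Since $\omega(l)\ge4\gamma l$ for $l\le k$, and $\omega(l)\ge l^\alpha$ for large $l$,
\[
\tau_i\le Ce^{-\gamma i}\qquad\text{and}\qquad\tau_i\le C(1+i)^{-4}.
\]

\emph{Step 1: a gap at time $1/\gamma$.} Put $[f]=\sup_{i\ge0}e^{\gamma i}\var_if$. We work in the complex Banach space with norm $\|f\|=\|f\|_\infty+[f]$. Let $\Pi f=\wt\mu(f)\one$. For $n=\lceil A/\gamma\rceil$, \eqref{eq-LY} gives
\[
[M^nf]\le e^{-A}[f]+C_1\var_0f,\qquad\var_0M^nf\le(1-\eta)\var_0f+e^{-A}[f].
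\]
If the constant $A$ is large, $M^n$ contracts the seminorm $\var_0f+\frac{\eta}{2C_1}[f]$ by the factor $1-\eta/2$. This seminorm is uniformly equivalent to $\|f-\Pi f\|$. Hence there is an integer $1\le N\le C/\gamma$ with
\[
\|M^N-\Pi\|\le1/20 .
\]

\emph{Step 2: the centered sum has size $\sqrt N$.} We use Gordin's martingale decomposition \cite{Gor}. Let $\bar\psi=\psi_k-\wt\mu(\psi_k)$. By \eqref{eq-decay}, the function $v=\sum_{n\ge1}M^n\bar\psi$ is bounded by a constant. The function $u=\bar\psi+v-v\circ\sigma$ is then bounded by a constant and satisfies $Mu=0$. Hoeffding's lemma gives $M(e^{\theta u})\le e^{C\theta^2}$ for real $\theta$, and by iteration $M^N(e^{\theta S_Nu})\le e^{CN\theta^2}$. Taking $\theta=\pm N^{-1/2}$, we obtain
\begin{equation}\label{eq-expmom}
M^N(e^{|X|})\le C,\qquad\text{where }X=S_N\bar\psi/\sqrt N .
\end{equation}

\emph{Step 3: perturbation.} Let $\eps\in(0,1)$ be a small constant and $D=\psi_{2k}-\psi_k$. For complex $z,\zeta$ with $|z-t|<\eps/\sqrt N$ and $|\zeta|<e^{\omega(k)/4}$, define
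\[
U=(z-t)S_N\bar\psi+z\zeta S_ND,\qquad K_{z,\zeta}f=M^N(e^Uf).
\]
The second term of $U$ is bounded by $CNe^{-3\omega(k)/4}$ and depends only on the first $N+2k$ digits. Moreover $e^{2\gamma k}=e^{\omega(k)/2}$, and $Ne^{-\omega(k)/4}\to0$ as $k\to\infty$. So for large $k$,
\[
|U|\le\eps(|X|+1),\qquad\var_{N+i}U\le C\eps e^{-\gamma i}\quad(i\ge0).
\]
Let $F=(e^U-1)f$. If $|w|=N$ and $x,y$ have the same first $i$ digits, these bounds give
\[
|F(wx)|\le C\eps e^{|X(wx)|}\|f\|,\qquad|F(wx)-F(wy)|\le C\eps e^{-\gamma i}e^{|X(wx)|}\|f\|.
\]
By \eqref{eq-dist}, \eqref{eq-diff} and \eqref{eq-expmom}, $\|K_{z,\zeta}-M^N\|\le C\eps$. Fix $\eps$ so that $\|K_{z,\zeta}-\Pi\|\le1/10$.

The resolvent of $\Pi$ has norm at most $9$ at distance at least $1/3$ from $\{0,1\}$. So the spectrum of $K_{z,\zeta}$ lies in the two discs of radius $1/3$ about $0$ and $1$. The Riesz projection for the second disc has rank one, as is seen by following the segment from $\Pi$ to $K_{z,\zeta}$. This disc therefore contains a single eigenvalue $\lambda(z,\zeta)$, which is holomorphic in $(z,\zeta)$.

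For real $z,\zeta$, the operator $K_{z,\zeta}$ is conjugate to a positive multiple of $\CL^N_{z(\psi_k+\zeta D)}$. By the Ruelle theorem on H\"older spaces \cite{PP}, its spectral radius is an eigenvalue given by the pressure. This eigenvalue must be $\lambda(z,\zeta)$, so
\[
\CP(z(\psi_k+\zeta D))=\CP(t\psi_k)+(z-t)\wt\mu(\psi_k)+\tfrac1N\log\lambda(z,\zeta).
\]
The required extension is $\frac1N(\log\lambda(z,1)-\log\lambda(z,0))$. The Schwarz lemma in the variable $\zeta$ bounds it by $Ce^{-\omega(k)/4}$. Finally, $\eps/\sqrt N\ge c\,\delta(k)$.
\end{proof}

\subsection{End of the proof}
Put $P(s)=\CP(s\psi)$. It is the sum of the analytic function $\CP(s\psi_{2^{j_0}})$ and of the differences in Proposition \ref{prop-strip} for $k=2^j$, $j\ge j_0$. By the Cauchy estimates, the $m$-th derivative of such a difference, $m\ge1$, is bounded on $[-T,T]$ by
\[
C^m\,m!\,\delta(k)^{-m}e^{-\omega(k)/4}.
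\]
We have $\delta(k)^{-1}\le C\sqrt k$. Since $\omega(k)\ge k^\alpha$ for large $k$, there is $A\ge1$ such that $k^{m/2}\le e^{\omega(k)/8}$ whenever $k\ge Am^A$. For smaller $k$ we have $\delta(k)\ge\delta(Am^A)$. In both cases
\[
\delta(k)^{-m}e^{-\omega(k)/4}\le C^m\delta(Am^A)^{-m}e^{-\omega(k)/8}.
\]
Summing over $k=2^j$, we find that $P$ is $C^\infty$ and that
\[
\sup_{[-T,T]}|P^{(m)}|\le(C\mathsf L_m)^m,\qquad\mathsf L_m=\frac{m}{\delta(Am^A)}\qquad(m\ge1).
\]
The same bounds hold for $\Phi_\beta$, with $C$ depending on $\beta$. The sequence $\mathsf L_m$ is increasing. By \eqref{eq-crit} and a change of variable in the integral test, $\sum1/\mathsf L_m=\infty$.

The Denjoy-Carleman theorem \cite[Theorem 1.3.8]{Hor} says that a function satisfying such bounds on an interval, and vanishing to infinite order at one point, is zero on the interval. Here $T$ is arbitrary and $\Phi_\beta(s)\to-\infty$ as $|s|\to\infty$. So at every point some derivative of $\Phi_\beta$ of positive order is nonzero. The maximum points are therefore isolated, and they form a compact set. This proves (1). Lemma \ref{lem-var} gives (2). Finally, \eqref{eq-taylor} holds with $\alpha_j=|\Phi_\beta^{(k_j)}(s_j)|/k_j!$, and \eqref{eq-limit} gives (3). \qed

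\section{Proof of Theorem \ref{th-sharp}}\label{sec-sharp}

We now assume that $\int_1^\infty\delta(x)\,dx/x<\infty$. We shall add to $x_0$ small interactions located on rare marked words, called blocks. Each block reads its own set of spins. These can be summed out exactly, which leaves a renewal equation for the pressure. We solve this equation for the interactions, one scale at a time, by an iteration with frequency truncation in the style of KAM theory. This yields Proposition \ref{prop-flex}, from which the theorem is deduced in Subsection \ref{sub-end}.

\subsection{Function spaces and a prescribed pressure}
By dominated convergence, $\int_1^\infty\delta(\max(x,X))\,dx/x\to0$ as $X\to\infty$. So if $X_n\to\infty$ fast enough, the function $\Omega(x)=x\sum_n\delta(\max(x,X_n))$, $x\ge0$, satisfies
\begin{equation}\label{eq-Omega}
\Omega(x)\le x,\qquad\int_1^\infty\frac{\Omega(x)}{x^2}\,dx<\infty,\qquad\lim_{x\to\infty}\frac{x\,\omega(x)}{\Omega(x)^2}=0 .
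\end{equation}
It is continuous and increasing. Also $\Omega(x)/x$ is nonincreasing, so $\Omega$ is subadditive.

Let $r>0$ be a small parameter. For $0\le q\le2$, let $\FA_q$ be the space of real functions $f(m)=\int e^{i\xi m}\,d\lambda_f(\xi)$ on $\R$, with $\lambda_f$ a complex measure, such that
\[
\|f\|_q=\int e^{q\Omega(r|\xi|)}\,d|\lambda_f|(\xi)<\infty .
\]
This is a unital Banach algebra, and $\sup|f|\le\|f\|_0\le\|f\|_q$. Analytic functions of its elements are defined by power series.

\begin{proposition}\label{prop-flex}
There is $m_0\in(0,1/2)$ such that the following holds for all sufficiently small $r$. For every $g\in\FA_2$ with $\|g\|_2\le r^{2.9}$, there is $\psi\in\CV_\omega$ with $\sup_x|\psi(x)-x_0|\le r^{0.2}$ and
\[
\CP(s\psi)=\log(2\cosh s)+s\,g(\tanh s)\qquad\text{whenever }|\tanh s|\le m_0 .
\]
\end{proposition}

We shall need cut-off functions. The number $\|f\|_*=\|f(\cdot/r)\|_2$ does not depend on $r$. Let $\CD$ be the set of compactly supported $f$ with $\|f\|_*<\infty$. Ingham's theorem \cite{Ing} states that if $\epsilon(x)$ decreases to $0$ and $\int_1^\infty\epsilon(x)\,dx/x<\infty$, then there are nonzero functions with arbitrarily small support whose Fourier transform is $O(e^{-|\xi|\epsilon(|\xi|)})$. Apply it with $\epsilon(x)=3\Omega(x)/x$, take the squared modulus and symmetrize. This shows that $\CD$ contains even nonnegative mollifiers with arbitrarily small support. By convolution we obtain $\iota\in\CD$ with $\iota(u)=u$ on $[-4,4]$.

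\subsection{Reading a function from independent spins}
For $f:\{-1,1\}^n\to\R$, let $\EE_mf=\sum_yf(y)\prod_l\frac{1+my_l}2$. This is a polynomial in $m$. For $m\in[-1,1]$ it is the expectation under independent spins of mean $m$.

\begin{lemma}\label{lem-sample}
Let $Q\in\FA_0$ with $\lambda_Q$ supported in $[-d,d]$. Let $p\ge\max(d,5)$ be an integer with $\|Q\|_0\,e^{d^2/2p}\le1$. Then there is $\chi:\{-1,1\}^{6p}\to\{-1,1\}$ such that
\[
|\EE_m\chi-Q(m)|\le2e^{-p}\qquad\text{for all complex }m\text{ with }|m|\le1/2 .
\]
\end{lemma}

\begin{proof}
Put $n=6p$ and
\[
f(y)=e^{-p}\int\sum_{N=0}^n\frac1{N!}\prod_{l=1}^N(p+i\xi y_l)\,d\lambda_Q(\xi).
\]
This function is real because $Q$ is real. As $|p+i\xi y_l|\le p+d^2/2p$, we have $|f|\le1$. Taking $\EE_m$ replaces the product by $(p+i\xi m)^N$, and the full exponential series would give exactly $Q(m)$. Hence, for $|m|\le1/2$,
\[
|\EE_mf-Q(m)|\le e^{-p}\sum_{N>n}\frac{(2p)^N}{N!}\le e^{-p-n+2ep}\le e^{-p}.
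\]
On each of the $n+1$ level sets of $\sum_ly_l$, choose the signs $\chi(y)$ so that the sum of $\chi-f$ over that set has modulus at most $1$. Then $|\EE_m(\chi-f)|\le(n+1)(3/4)^n\le e^{-p}$.
\end{proof}

\subsection{Syllables and blocks}
\subsubsection{Scales}
For $j\ge1$ define
\begin{gather*}
E_j=2^j(\log r)^2,\qquad D_j=\Omega^{-1}(E_j),\qquad d_j=D_j/r,\qquad p_j=\lceil2^{-j}d_j^2\rceil,\\
L_j=240p_j,\qquad\ell_j=\lceil1.1\log_2L_j\rceil,\qquad b_j=L_j^{-0.1}e^{-2^j}.
\end{gather*}
For small $r$ we have $E_j\le D_j\le E_j^2$ and $D_{j+1}\ge2D_j$. Consequently $p_j\ge d_j\ge2E_j$, and
\begin{equation}\label{eq-scales}
r^{-2}\le L_j\le r^{-2}E_j^5,\qquad L_{j+1}\ge1.9L_j,\qquad\ell_{j+1}>\ell_j,\qquad\log L_{j+1}\le\frac{E_j}{4j(j+1)} .
\end{equation}
In the proof of Proposition \ref{prop-flex}, $o(1)$ denotes a quantity that tends to $0$ with $r$, uniformly in all indices and in all other data. For example, $\sum_jL_j^{-0.01}=o(1)$.

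\subsubsection{Words}
Write the digits as $-$ and $+$. A \emph{syllable} is a word $(-)^k(+)^l$ with $k,l\ge1$. Let $\CA$ be the set of syllables and $\CA_j$ the set of those of length less than $\ell_j$. A \emph{phrase} is a concatenation of syllables. Its decomposition is unique, since the cuts are the occurrences of $+-$. We write $|W|$ for the number of digits of $W$ and $S(W)$ for their sum.

The two syllables ${-}{+}{+}$ and ${-}{-}{+}$ are called \emph{spins}, with values $+1$ and $-1$ respectively. The \emph{markers} of level $j$ are $O_j=(-)^{\ell_j-1}(+)$ and $C_j=(-)(+)^{\ell_j-1}$. Let $N_i(W)$ be the number of syllables of $W$ equal to $O_i$. A phrase $W$ with $k$ syllables is \emph{$j$-admissible} if
\begin{itemize}
\item[(a)] $L_j/2<k\le L_j$ and all its syllables belong to $\CA_j$;
\item[(b)] $N_i(W)\le L_jL_i^{-1.01}$ for every $i<j$;
\item[(c)] at least $|W|/20$ of its syllables are spins.
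\end{itemize}
A \emph{block of level $j$} is a phrase $O_jWC_j$ with $W$ $j$-admissible. By (c), it has at most $21L_j-2$ digits. The blocks of a phrase are its strings of consecutive syllables that form a block.

A block contains no marker of a higher level, and contains the markers of its own level only at its ends. So two distinct blocks of a phrase are either disjoint, or one has lower level and lies strictly inside the other.

A block of level $j$ has at least $L_j/20$ spins. By (b), at most $L_j\sum_iL_i^{-0.01}\le L_j/40$ of them belong to smaller blocks. We call the first $L_j/40=6p_j$ of the remaining ones its \emph{private spins}. Distinct blocks have disjoint sets of private spins. Changing the values of spins changes neither the positions of the blocks nor those of the private spins.

\subsubsection{Weights}
The weights $2^{-|a|}$ form a probability on $\CA$. For this probability, $Y(a)=|a|-20\cdot\one_{a\text{ is a spin}}$ has mean $4-5<0$. We can therefore fix $\theta\in(0,0.1)$ and $\varrho\in(1/2,2^{-0.99})$ with
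\begin{equation}\label{eq-chernoff}
\sum_{a\in\CA}\varrho^{|a|}e^{\theta Y(a)}<1 .
\end{equation}
Let $g$ be as in Proposition \ref{prop-flex}. Define elements of $\FA_2$ by
\[
\hm=m_0\,\iota(\cdot/m_0),\qquad\hs=\artanh\hm,\qquad\Lambda=2\cosh(\hs)\,e^{\hs g},\qquad\pi_\pm=e^{\pm\hs}\Lambda^{-1}.
\]
For $r\le m_0$ we have $\|\hm\|_2\le m_0\|\iota\|_*$. We fix $m_0<1/2$ so small that, for all small $r$,
\[
\|\hm\|_2\le\tfrac14,\qquad\|\hs\|_2\le\tfrac12,\qquad\|\pi_\pm\|_2\le\varrho,\qquad\|\pi_\pm^{-1}\|_2\le2^{1.01}.
\]
At a point $m=\tanh s$ of $[-m_0,m_0]$, the functions $\hm$ and $\hs$ take the values $m$ and $s$.

For a phrase $W$, let $\pi(W)=e^{\hs S(W)}\Lambda^{-|W|}$ be the product of the $\pi_\pm$ over its digits. Since $\varrho^{\ell_j}\le L_j^{-1.089}$ and there are $n-1$ syllables of length $n$,
\begin{equation}\label{eq-long}
\sum_{a\notin\CA_j}\|\pi(a)\|_2\le L_j^{-1.08}.
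\end{equation}
This bounds in particular the weights of $O_j$ and $C_j$. Given elements $w_1,w_2,\dots$ of $\FA_q$, put
\[
\langle W\rangle=\pi(W)\prod_{B\text{ block of }W}(1+w_{\operatorname{level}(B)}),\qquad
Z_j=\pi(O_j)\pi(C_j)\sum_{W\ j\text{-admissible}}\langle W\rangle .
\]
The element $Z_j$ depends only on $w_1,\dots,w_{j-1}$. Our aim is to solve the renewal equation
\begin{equation}\label{eq-renewal}
\sum_{a\in\CA}\pi(a)+\sum_{j\ge1}w_jZ_j=1 .
\end{equation}

\subsection{The total weight of the blocks}
The next lemma says that dividing by $Z_j$ costs only a power of $L_j$, although $Z_j$ is a sum of very long products.

\begin{lemma}\label{lem-count}
The following holds for small $r$, uniformly in $q\in[0,2]$ and $J\ge1$. Let $w_1,\dots,w_{J-1}$ have norm at most $1$ in $\FA_q$. Suppose that
\[
e_j:=1-\sum_{a\in\CA}\pi(a)-\sum_{i<j}w_iZ_i\qquad\text{satisfies}\qquad\|e_j\|_q\le L_j^{-1.4}\quad\text{for all }j\le J .
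\]
Then $Z_J$ is invertible, $\|Z_J\|_q\le1$ and $\|Z_J^{-1}\|_q\le L_J^{1.25}$.
\end{lemma}

\begin{proof}
We count the markers $O_i$ with indeterminates $v_i$. Let $z_{j,k}$ be the sum of $\langle W\rangle\prod_iv_i^{N_i(W)}$ over all phrases made of $k$ syllables from $\CA_j$. Let $y_{j,k}$ be the same sum restricted to $j$-admissible phrases. These are polynomials in $v_1,\dots,v_{j-1}$ with coefficients in $\FA_q$.

Put $V_i=L_i^{0.01}$ and $t_i=L_i^{-1.05}$. For a finite set $I$ of indices put $t_I=\sum_{i\in I}t_i$. Given a polynomial $F$, set $v_i=1$ for $i\notin I$, write the result as $\sum_nF_n\prod_{i\in I}v_i^{n_i}$, and define
\[
|F|_I=\sum_n\|F_n\|_q\prod_{i\in I}V_i^{n_i}.
\]
This is a submultiplicative seminorm. We prove by induction on $j\le J$ that, for all $I$ and all $L_j/2<k\le L_j$,
\begin{equation}\label{eq-ind}
|y_{j,k}|_I\le4e^{kt_I},\qquad|y_{j,k}-1|_\emptyset\le1/2 .
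\end{equation}
This suffices. Indeed, $Z_J$ is then the product of $\frac12L_J\pi(O_J)\pi(C_J)$ and of an element within distance $1/2$ of $1$. So $\|Z_J\|_q\le L_J^{-1.16}$ and $\|Z_J^{-1}\|_q\le4\cdot2^{2.02\ell_J}/L_J\le L_J^{1.25}$.

\emph{Step 1: phrases without constraints.} For $i<j$ let $U_{i,k}=w_iv_i\pi(O_i)\pi(C_i)y_{i,k}$, and let $U^0_{i,k}$ be its value when all the indeterminates equal $1$. The induction hypothesis and \eqref{eq-long} give
\begin{equation}\label{eq-U}
\sum_k|U_{i,k}|_I\,e^{-kt_I}\le2L_i^{-1.15},\qquad\sum_k\|U^0_{i,k}\|_q\le2L_i^{-1.15}.
\end{equation}
Write a nonempty phrase as $W=aW'$ with $a$ a syllable. If $W$ does not begin with a block, then $\langle W\rangle=\pi(a)\langle W'\rangle$. If $W=O_iW_1C_iW_2$ begins with the block $O_iW_1C_i$, then the nesting property gives
\[
\langle W\rangle=\pi(a)\langle W'\rangle+w_i\pi(O_i)\pi(C_i)\langle W_1\rangle\langle W_2\rangle .
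\]
As in the cluster method of Goulden and Jackson \cite{GJ}, we obtain an identity of formal series:
\begin{equation}\label{eq-GF}
\Big(\sum_{k\ge0}z_{j,k}x^k\Big)^{-1}=1-x\sum_{a\in\CA_j}\pi(a)-x\sum_{i<j}\pi(O_i)(v_i-1)-\sum_{i<j}\sum_kU_{i,k}x^{k+2}.
\end{equation}
Since $\sum_kU^0_{i,k}=w_iZ_i$, the right side equals $(1-x)(1+A)-\Delta$, where
\begin{align*}
A&=\sum_{i<j}\sum_kU^0_{i,k}\,(x+x^2+\dots+x^{k+1}),\\
\Delta&=-x\Big(e_j+\sum_{a\notin\CA_j}\pi(a)\Big)+x\sum_{i<j}\pi(O_i)(v_i-1)+\sum_{i<j}\sum_k(U_{i,k}-U^0_{i,k})x^{k+2}.
\end{align*}
By \eqref{eq-U}, the norms of the coefficients of $A$ have sum $o(1)$. So every coefficient of $G=((1-x)(1+A))^{-1}$ is within $o(1)$ of $1$.

Put $t=t_I+1/L_j\le1$, and give a series $\sum F_kx^k$ the submultiplicative seminorm $\sum|F_k|_Ie^{-kt}$. The seminorm of $G$ is at most $4/t$. The first term of $\Delta$ has seminorm at most $2L_j^{-1.08}$, and the second at most $2\sum_{i\in I}L_i^{-1.07}$. In the third, $|U_{i,k}-U^0_{i,k}|_I$ vanishes unless $I$ contains an index at most $i$, and in that case $t_I\ge t_i$. By \eqref{eq-U}, this term has seminorm at most $4t_I\sum_iL_i^{-0.1}$.

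So $\Delta$ has seminorm $o(1)\,t$, and $G\Delta$ has seminorm $o(1)$. From $\sum_kz_{j,k}x^k=G+G\sum_{n\ge1}(G\Delta)^n$ and the boundedness of the coefficients of $G$, we conclude that
\begin{equation}\label{eq-z}
|z_{j,k}-1|_I\le o(1)\,e^{kt_I}\qquad\text{for all }k\le L_j\text{ and all }I .
\end{equation}

\emph{Step 2: condition} (b). We may assume that $I\subset\{1,\dots,j-1\}$. Put $T_i=L_jL_i^{-1.01}$, so that $kt_i\le T_i$. For $I'\subset\{1,\dots,j-1\}\setminus I$, let $z^{I'}$ be the part of $z_{j,k}$ coming from phrases with $N_i\le T_i$ for $i\in I$ and $N_i>T_i$ for $i\in I'$. By inclusion-exclusion, the part of $z_{j,k}$ satisfying (b) is $z'=\sum_{I'}(-1)^{|I'|}z^{I'}$. The conditions defining $z^{I'}$ involve only the exponents indexed by $I\cup I'$. Hence, by \eqref{eq-z},
\[
|z^{I'}|_I\le|z_{j,k}|_{I\cup I'}\prod_{i\in I'}V_i^{-\max(1,T_i)}\le2e^{kt_I}\prod_{i\in I'}\Big(\frac e{V_i}\Big)^{\max(1,T_i)}\le2e^{kt_I}\prod_{i\in I'}\frac e{V_i}.
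\]
The sum of these bounds over nonempty $I'$ is $o(1)e^{kt_I}$. Thus $|z'|_I\le3e^{kt_I}$. When $I=\emptyset$ we have $z^\emptyset=z_{j,k}$, so $|z'-1|_\emptyset=o(1)$.

\emph{Step 3: condition} (c). Each block begins with its own marker, and $\|1+w_i\|_q\le2$. So the term associated with a phrase $a_1\dots a_k$ has seminorm at most $\prod_l\bar\pi(a_l)$, where $\bar\pi(O_i)=2V_i\varrho^{\ell_i}$, and $\bar\pi(a)=\varrho^{|a|}$ for all other syllables. If (c) fails, then $\sum_lY(a_l)>0$. Therefore
\[
|z'-y_{j,k}|_I\le\Big(\sum_{a\in\CA}\bar\pi(a)e^{\theta Y(a)}\Big)^k .
\]
The markers $O_i$ contribute at most $\sum_i2V_i\varrho^{\ell_i}e^{0.1\ell_i}=o(1)$ to the inner sum. By \eqref{eq-chernoff} and $k>L_1/2$, the right side is $o(1)$. This proves \eqref{eq-ind}.
\end{proof}

\subsection{Solution of the renewal equation}

\begin{lemma}\label{lem-solve}
For small $r$ there are maps $\chi_j:\{-1,1\}^{6p_j}\to\{-1,1\}$ and elements $w_j\in\FA_1$ with the following properties. The hypotheses of Lemma \ref{lem-count} hold with $q=1$ for every $J$; in particular \eqref{eq-renewal} holds. For $m=\tanh s\in[-m_0,m_0]$,
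\begin{equation}\label{eq-real}
1+w_j(m)=\EE_m\,e^{sb_j\chi_j}.
\end{equation}
\end{lemma}

\begin{proof}
Let $q_j=1+1/j$. We construct the $w_j$ inductively so that $\|w_i\|_{q_j}\le1$ for $i<j$, and $e_j=\hs R_j$ with
\begin{equation}\label{eq-R}
\|R_j\|_{q_j}\le L_j^{-1.4},\qquad\|R_j\|_0\le L_j^{-1.4}e^{-2^{j+1}} .
\end{equation}
For $j=1$, summing two geometric series gives
\[
e_1=\frac{1-\pi_+-\pi_-}{(1-\pi_+)(1-\pi_-)}=\frac{1-e^{-\hs g}}{(1-\pi_+)(1-\pi_-)}=\hs R_1,\qquad\|R_1\|_2\le5r^{2.9}.
\]
As $L_1^{1.4}\le r^{-2.8}E_1^7$, \eqref{eq-R} holds for small $r$.

Suppose that the construction has reached step $j$. Lemma \ref{lem-count} applies with $J=j$ and $q=q_j$. The power series $\Gamma_j=\sinh(b_j\hs)/\hs$ satisfies $\|\Gamma_j\|_2\le2b_j$ and $\|\Gamma_j^{-1}\|_2\le2/b_j$. Put
\[
Q_j=R_jZ_j^{-1}\Gamma_j^{-1}-\tanh(b_j\hs/2).
\]
Then
\[
\|Q_j\|_0\le2L_j^{-0.05}e^{-2^j}+b_j\le e^{-2^j},\qquad\|Q_j\|_{q_j}\le\frac{2L_j^{-0.15}}{b_j}+b_j\le\frac1{2b_j}.
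\]
Let $Q_j^\flat$ be obtained by restricting $\lambda_{Q_j}$ to $[-d_j,d_j]$. Since $d_j^2/2p_j\le2^{j-1}$, Lemma \ref{lem-sample} applies to $Q_j^\flat$ and provides $\chi_j$. The entire function $F_j(m)=\EE_m\chi_j-Q_j^\flat(m)$ is bounded by $2e^{-p_j}$ on $|m|\le1/2$. As $\|\hm\|_2\le1/4$, the Cauchy estimates give $\|F_j(\hm)\|_2\le4e^{-p_j}\le4e^{-2E_j}$. Define
\[
\wt Q_j=Q_j^\flat+F_j(\hm),\qquad w_j=\cosh(b_j\hs)-1+\sinh(b_j\hs)\,\wt Q_j .
\]
On $[-m_0,m_0]$ we have $\wt Q_j(m)=\EE_m\chi_j$. Since $\chi_j$ takes only the values $\pm1$, \eqref{eq-real} holds exactly.

The identity $\cosh x-1=\sinh x\tanh(x/2)$ gives
\[
w_j=\hs\,\big(R_jZ_j^{-1}-\Gamma_j(Q_j-\wt Q_j)\big).
\]
Hence $e_{j+1}=\hs R_{j+1}$ with $R_{j+1}=Z_j\Gamma_j(Q_j-\wt Q_j)$. For $|\xi|>d_j$ we have $\Omega(r|\xi|)\ge E_j$. So for $0\le q\le q_j$,
\[
\|\Gamma_j(Q_j-\wt Q_j)\|_q\le e^{-(q_j-q)E_j}+8b_je^{-2E_j}\le2e^{-(q_j-q)E_j}.
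\]
Take $q=q_{j+1}$ and use \eqref{eq-scales}. This gives $\|R_{j+1}\|_{q_{j+1}}\le2L_{j+1}^{-4}$ and $\|w_j\|_{q_{j+1}}\le1$. Taking $q=0$ gives $\|R_{j+1}\|_0\le2e^{-E_j}\le2L_{j+1}^{-4}e^{-2^{j+2}}$. The induction is complete.
\end{proof}

\subsection{Proof of Proposition \ref{prop-flex}}
For a block $B$ of level $j$, let $\chi(B)$ be the value of $\chi_j$ on its private spins. Define
\[
\psi(x)=x_0+\sum_{j\ge1}b_j\sum_{B\text{ of level }j}\chi(B)\,\one_{[+B-]}(x),
\]
where $[+B-]$ is the cylinder of the word ${+}B{-}$. For a given level these cylinders are disjoint. So the $j$-th term is bounded by $b_j$ and depends on at most $21L_j$ digits. In particular $|\psi(x)-x_0|\le\sum_jb_j\le r^{0.2}$.

\emph{Regularity.} Now $r$ is fixed. There is a constant $C_r\ge1$ with $21L_j\le C_rD_j^2/E_j$, and this last number is at least $D_j$. The two monotonicity properties of $\omega$ give
\[
\omega(21L_j)\le\frac{C_rD_j^2}{E_j}\cdot\frac{\omega(D_j)}{D_j}=C_rE_j\,\frac{D_j\,\omega(D_j)}{\Omega(D_j)^2}.
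\]
By \eqref{eq-Omega} this is at most $2^j$ for large $j$. For such $j$ and $21L_{j-1}\le k<21L_j$,
\[
\var_k\psi\le2\sum_{i\ge j}b_i\le e^{-2^j}\le e^{-\omega(k)} .
\]
Thus $\psi\in\CV_\omega$.

\emph{Pressure.} Fix $m=\tanh s\in[-m_0,m_0]$ and evaluate all the elements of $\FA_1$ at $m$. In particular $\Lambda=2\cosh(s)e^{sg(m)}$. For a phrase $W$ let
\[
\Psi(W)=S(W)+\sum_{B\text{ block of }W}b_{\operatorname{level}(B)}\,\chi(B).
\]
If $x\in[+W-]$, then $|S_{|W|+1}\psi(x)-\Psi(W)|\le1+\sum_j21L_jb_j$, which is finite by \eqref{eq-scales}. The words ${+}W{-}$ are all the words that begin and end with $+-$. As $\psi$ has summable variations, fixing these four digits does not affect the growth rate of the partition function. Therefore
\begin{equation}\label{eq-growth}
\CP(s\psi)=\lim_{n\to\infty}\frac1n\log\sum_{|W|=n}e^{s\Psi(W)} .
\end{equation}

Let $z_k$ be the sum of $e^{s\Psi(W)}\Lambda^{-|W|}$ over the phrases with $k$ syllables. Fix everything in $W$ except the values of its spins. Under the weight $\pi$ these values are independent with mean $m$, and different blocks read disjoint sets of them. By \eqref{eq-real}, $z_k$ is therefore the sum of $\langle W\rangle$ over the same phrases. The recursion leading to \eqref{eq-GF}, now with all syllables and all levels, and the equation \eqref{eq-renewal} give
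\[
\sum_kz_kx^k=\frac1{(1-x)(1+A(x))},\qquad A(x)=\sum_{i\ge1}\sum_kU^0_{i,k}(x+\dots+x^{k+1}).
\]
By \eqref{eq-U}, the absolute values of the coefficients of $A$ have sum at most $1/2$. So the positive series $\sum z_kx^k$ converges for $0<x<1$ and diverges for $x=1$. A phrase with $k$ syllables has at least $k$ digits, so the same is true of $\sum_We^{s\Psi(W)}(x/\Lambda)^{|W|}$. By \eqref{eq-growth}, $\CP(s\psi)=\log\Lambda$. \qed

\subsection{End of the proof}\label{sub-end}
Fix $\kappa\in\CD$ with $0\le\kappa\le1$, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. For each compact set $Z\subset[-2,2]$, choose $f_Z\in\CD$ which is nonnegative, supported in $[-4,4]$, zero on $Z$, positive on $[-3,3]\setminus Z$, and satisfies $\|f_Z\|_*\le1$. A series of translated mollifiers with small positive coefficients will do.

Let $G(s)=s^2/2-\log\cosh s$, which is positive for $s\ne0$. Near $0$ we have $G(s)=s\,G_1(\tanh s)$, where $G_1(m)=O(m^3)$ is a convergent power series. Let $f\in\CD$ be nonnegative and supported in $[-4,4]$, with $\|f\|_*\le1$. Put
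\[
g(m)=G_1\big(r\,\iota(m/r)\big)\,(\kappa-f)(m/r).
\]
Then $\|g\|_2\le Cr^3$, with $C$ independent of $f$ and $r$. We fix $r$ small, independently of $f$, and apply Proposition \ref{prop-flex}. The resulting potential satisfies
\begin{equation}\label{eq-Phi}
\Phi_1(s)=\log2-G(s)\,(1-\kappa+f)\Big(\frac{\tanh s}r\Big)\qquad\text{for }|\tanh s|\le m_0 .
\end{equation}
For $|\tanh s|\ge m_0$, the ratio $G(s)/|s|$ is bounded below by a positive constant. If $r$ is small, we get there $\Phi_1(s)\le\log2-G(s)+r^{0.2}|s|<\log2$.

\emph{Proof of} (1). After an affine change we may assume that $0\in K\subset[0,1]$. Take $f=f_K$. The maximum points of $\Phi_1$ are then the $s$ with $\tanh s\in rK$, and Lemma \ref{lem-var} concludes.

\emph{Proof of} (2). Let $s_*=\artanh r$. Choose two decreasing sequences of short nondegenerate closed intervals $I_i$ and $I_i'$, with intersections $\{0\}$ and $\{s_*\}$, such that the ratios $|I_i|/|I_i'|$ accumulate at every point of $[0,\infty]$. Put $K_i=r^{-1}\tanh(I_i\cup I_i')$. We take $f=\sum_i\alpha_if_{K_i}$, where the $\alpha_i$ and integers $1=n_0<n_1<\dots$ are chosen inductively as follows.

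Set $\alpha_i=2^{-i}/n_{i-1}$. Let $\Phi^{[i]}$ be the right side of \eqref{eq-Phi} with $f$ replaced by its $i$-th partial sum. Its set of maximum points is $I_i\cup I_i'$. As $n\to\infty$, the probability proportional to $e^{n\Phi^{[i]}(s)}ds$ on $\{|\tanh s|\le m_0\}$ converges in total variation to the normalized Lebesgue measure on $I_i\cup I_i'$. Choose $n_i>n_{i-1}$ such that the distance is at most $1/i$ for $n=n_i$.

On this domain $G\le1$, so $n_i|\Phi_1-\Phi^{[i]}|\le n_i\sum_{l>i}\alpha_l\le2^{-i}$. The rest of $[-T,T]$ has exponentially small weight. Hence the probabilities proportional to $e^{n\Phi_1(s)}ds$ on $[-T,T]$ accumulate at every convex combination of the Dirac masses at $0$ and $s_*$. They have no other accumulation point, since $0$ and $s_*$ are the only maximum points of $\Phi_1$. The same holds for $\varpi_n$, because $s\mapsto\int H_s\,d\PP$ is positive and continuous.

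By Lemma \ref{lem-HS}, the accumulation points of $\mu_{n,1}$ are the convex combinations of $\nu_0$ and $\nu_{s_*}$. By Lemma \ref{lem-var}, the quadratic equilibrium states are $\wt\mu_0$ and $\wt\mu_{s_*}$, and they are distinct. Being ergodic, they are mutually singular. So are the equivalent measures $\nu_0$ and $\nu_{s_*}$. Therefore $\mu_{n,1}$ does not converge. \qed

\section{Proof of Theorem \ref{th-ae}}\label{sec-ae}

The function $P(s)=\CP(s\psi)$ is convex. It is $C^1$ because each $s\psi$ has a unique equilibrium state.

Let $s$ and $s'$ be maximum points of $\Phi_\beta$ and $\Phi_{\beta'}$, with $\beta<\beta'$. Adding the inequalities $\Phi_\beta(s)\ge\Phi_\beta(s')$ and $\Phi_{\beta'}(s')\ge\Phi_{\beta'}(s)$ gives $|s|\le|s'|$. For each $\beta$, consider the open interval between the least and the greatest modulus of a maximum point of $\Phi_\beta$. These intervals are pairwise disjoint, so only countably many are nonempty. For every other $\beta$, the maximum points lie in a set $\{s,-s\}$. Lemma \ref{lem-var} gives the first assertion.

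For such a $\beta$, if $s=0$ then $\mu_{n,\beta}\to\nu_0$ by Lemma \ref{lem-HS}. It remains to treat nonzero maximum points. Let $\mathcal M$ be the set of $s\ne0$ that maximize $\Phi_\beta$ for some $\beta>0$. Put $u(s)=P'(s)/s$ for $s\neq 0$. If $s\in\mathcal M$, the corresponding $\beta$ is $1/u(s)$, and for all real $h$,
\[
P(s)+hP'(s)\le P(s+h)\le P(s)+hP'(s)+u(s)h^2/2 .
\]
For $h>0$, convexity then gives
\[
0\le P'(s+h)-P'(s)\le\frac{P(s+2h)-P(s+h)}h-P'(s)\le2u(s)h .
\]
Hence the restriction of $u$ to $\mathcal M$ is locally Lipschitz.

The monotone function $P'$ is differentiable almost everywhere. So the points of $\mathcal M$ where it is not differentiable have a null image under $u$. The points where $u'$ exists and vanishes also have a null image, as is true for any real function. Thus, for almost every $\beta$, the second derivative $P''(s)$ exists at every nonzero maximum point $s$ of $\Phi_\beta$, and
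\[
\Phi_\beta''(s)=P''(s)-u(s)=s\,u'(s)\ne0 .
\]
The expansion \eqref{eq-taylor} then holds with $k_j=2$, and \eqref{eq-limit} gives the convergence. \qed

\end{document}
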